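# Large discontinuous data in one-dimensional viscous combustion: global solutions, optimal decay and diffusion waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Yang obtained global existence and $t^{-1/2}$ decay for the one-dimensional reacting Navier–Stokes system when the initial perturbation is small in $L^1\cap BV$. We remove both the smallness and the $BV$ assumption: perturbations of any size in $L^1\cap L^\infty$ generate unique global solutions that decay algebraically. Under a condition satisfied by every $C^{1,1}$ reaction rate, we obtain the optimal rates, improve the gradient decay from $t^{-1/2}$ to $t^{-1}$, and identify the asymptotic profile.

## 1. Introduction

After rescaling $t,x,u$ and absorbing constants, the combustion model of [1] reads

$$
\begin{aligned}
&v_t=u_x,\qquad u_t=\sigma_x,\qquad \sigma=(u_x-\theta)/v,\\
&\theta_t=k(\theta_x/v)_x+\beta\sigma u_x+qf,\qquad z_t=D(z_x/v^2)_x-f,\qquad f=\phi(\theta)z,
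\end{aligned}\tag{1.1}
$$

for $x\in\mathbb R$. Here $k,\beta,D>0$, the reaction is exothermic ($q\ge0$), and $\phi:[0,\infty)\to[0,\infty)$ is Lipschitz. We write

$$\gamma=1+\beta,\quad n=v-1,\quad \vartheta=\theta-1,\quad \Pi=\theta/v,\quad U=(n,u,\vartheta,z),\quad W=(u,\theta,z),\quad \langle t\rangle=1+t.$$

With $E=\theta+\beta u^2/2$, the temperature equation is equivalent to

$$E_t=\big(kE_x/v+\beta(1-k)uu_x/v-\beta\Pi u\big)_x+qf.\tag{1.2}$$

A *weak solution* is a distributional solution such that, on each strip $\mathbb R\times(0,T)$, $v$ and $\theta$ have positive lower bounds and

$$U\in L^\infty\cap C([0,T];L^2),\qquad W_x\in L^2,\qquad \sqrt t\,W_x\in L^\infty .$$

The solutions of [1] belong to this class.

### Previous results

*Small data.* Theorem 1.4 of [1] states that if $U_0$ has size $\delta\ll1$ in $L^1\cap BV$, then the solution is global, $\|U\|_\infty\le C\delta\langle t\rangle^{-1/2}$ and $\|W_x\|_\infty\le C\delta t^{-1/2}$. It extends the non-reacting theory of Liu–Yu [2] and Wang–Yu–Zhang [3]. Chen–Ha–Hu–Nguyen [4] allow rougher $u_0,\theta_0$ in the non-reacting case, still with small data and $v_0\in BV$. Convergence to diffusion waves for small smooth data is classical [5, 6].

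*Large data.* Uniform bounds and convergence without a rate were proved for $H^1$ data by Jiang [7] and Li–Liang [8], and with reaction by S. Li [9]. Large discontinuous solutions were constructed by Jiang–Zlotnik [10] without reaction, and by Chen–Hoff–Trivisa [11] on a bounded interval.

Most recently, J. Li and Z. Liu [12] proved uniform decay at the rate $t^{-1/2}$, together with derivative estimates, for large integrable perturbations of weak viscous contact waves. They treat the non-reacting system, with density perturbation in $H^1$. We therefore do not claim this rate as new for non-reacting Sobolev data.

### The result

The sharp statements use the condition

$$\text{(H)}\qquad \phi(1)>0,\quad\text{or}\quad \phi(\theta)\le C(\theta-1)^2\ \text{ for all }\theta .$$

Since $\phi\ge0$, it holds whenever $\phi$ is $C^{1,1}$ near $1$. It also holds for every Lipschitz ignition law whose ignition temperature differs from the ambient temperature $1$.

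To describe the profile, put $s=\ln\theta+\beta\ln v$ and $Y=(n,u,s)$. For $j\in\{-1,0,1\}$ set

$$c_j=j\sqrt\gamma,\qquad \kappa_j=c_j\frac{\gamma+1}{8\gamma},\qquad \alpha_0=\frac k\gamma,\qquad \alpha_{\pm1}=\frac{\gamma+k\beta}{2\gamma}.$$

The vectors $r_0=(1/\gamma,0,1)$ and $r_{\pm1}=(-1,\pm\sqrt\gamma,0)/(2\gamma)$ have the dual basis $\ell_0=(0,0,1)$, $\ell_{\pm1}=(-\gamma,\pm\sqrt\gamma,1)$. Let $m_b=\int_0^\infty\!\int f$ be the total burnt mass, and put

$$m_j=\ell_j\cdot\Big(\int n_0,\ \int u_0,\ \int\big(\vartheta_0+\beta n_0+\tfrac\beta2u_0^2\big)+qm_b\Big),\qquad m_z=\int z_0-m_b .$$

Let $K_\alpha$ be the heat kernel with diffusivity $\alpha$. The diffusion waves are $\Theta_0=m_0K_{\alpha_0}$ and the self-similar Burgers solutions

$$\Theta_j=-\frac{\alpha_j}{\kappa_j}\,\partial_x\ln\Big(1+\big(e^{-\kappa_jm_j/\alpha_j}-1\big)\int_{-\infty}^{x-c_jt}K_{\alpha_j}(x',t)\,dx'\Big),\qquad j=\pm1 .$$

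**Theorem.** *Let $M\ge1$ be arbitrary, and suppose that*

$$\delta:=\|U_0\|_1+\|U_0\|_\infty\le M,\qquad v_0,\theta_0\ge1/M,\qquad z_0\ge0 .$$

*Then (1.1) has a unique global weak solution. With $C$ depending only on $M$, $\phi$ and the coefficients, the following hold.*

*(a) $C^{-1}\le v,\theta\le C$, $\ 0\le z\le\|z_0\|_\infty$, and*

$$\|U(t)\|_2+\|U(t)\|_\infty\le C\delta\langle t\rangle^{-1/8},\qquad \|W_x(t)\|_\infty\le C\delta t^{-1/2}\quad(t\le1).$$

*(b) If (H) holds, then for $2\le p\le\infty$,*

$$\|U(t)\|_p\le C\delta\langle t\rangle^{-\frac12+\frac1{2p}},\qquad \|W_x(t)\|_p\le C\delta\,t^{-1+\frac1{2p}}\quad(t\ge1).$$

*(c) If (H) holds, then for $2\le p\le\infty$, as $t\to\infty$,*

$$\Big\|Y-\sum_j\Theta_jr_j\Big\|_p+\|z-m_zK_D\|_p=o\big(t^{-\frac12+\frac1{2p}}\big).$$

*In particular, the rates for $U$ in (b) are exact unless all four masses vanish.*

Compared with [1], there is no smallness or $BV$ assumption, the gradient rate is better, and the profile is identified. Compared with the constant-state case of [12], we include the reaction and assume no derivative of the data. We also obtain diffusion waves of arbitrary mass, which to our knowledge is new even for $z=0$. The specific volume never becomes smoother (see (6.1)), so waiting does not reduce the problem to an $H^1$ or $BV$ theory.

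**A limitation.** The rate $t^{-1/2}$ is stated in [1] for all Lipschitz $\phi$. When (H) fails, we prove only (a). The argument in [1, Lemma 5.6] treats $-\int\phi(\theta)^2z$ as the leading term of $\frac d{dt}\int f$. That term is at least cubic in the perturbation when $\phi(1)=0$, so that argument does not cover this case either.

**Method.** For large mass, the Burgers nonlinearity cannot be treated perturbatively. In Section 4, a quadratic change of unknowns gives each sound wave a scalar drift–diffusion equation, whose $L^1$ estimate does not depend on the size of the drift. The errors are *linear* in $\sup t^{1/4}\|U\|_2$, with a small coefficient on time intervals of small dissipation. Boundedly many such intervals cover $[0,\infty)$.

**Conventions.** We assume $\delta>0$. In Sections 2–5, $\phi$ is smooth and $U_0\in C_c^\infty$. The classical local theory (see [13, 9]) gives a smooth solution on a maximal interval $[0,T_*)$. It continues as long as $\|U\|_{H^1}$, $1/v$ and $1/\theta$ stay bounded. Constants $C,c>0$ never depend on $T_*$, on derivatives of the data, or on higher derivatives of $\phi$.

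## 2. Uniform bounds

**Lemma 1.** *We have $C^{-1}\le v\le C$, $\theta\ge C^{-1}$, and*

$$\sup_t\int(|U|^2+u^4)+\int_0^{T_*}\big(\|W_x\|_2^2+\|\vartheta\|_\infty^4\big)\,dt\le C,\tag{2.1}$$

$$0\le z\le\|z_0\|_\infty,\qquad \int_0^{T_*}\|f\|_1\,dt\le\delta,\qquad \|z\|_p\le C\delta\langle t\rangle^{-\frac12+\frac1{2p}}\quad(1\le p\le\infty).\tag{2.2}$$

*Proof.* Steps 2 and 3 adapt [7] and [8], keeping the constants independent of derivatives of the data.

**Step 1: entropy.** The maximum principle and integration of the $z$ equation give the first two claims in (2.2). Let $\Phi(y)=y-1-\ln y$ and

$$\mathcal E_0=\int\Big(\frac\beta2u^2+\beta\Phi(v)+\Phi(\theta)\Big),\qquad \mathcal V=\int\Big(\frac{\beta u_x^2}{v\theta}+\frac{k\theta_x^2}{v\theta^2}\Big).$$

Then

$$\mathcal E_0'+\mathcal V=q\int f(1-1/\theta)\le q\|f\|_1,\tag{2.3}$$

so $\mathcal E_0+\int\mathcal V\,dt\le C$. Hence, on any unit interval $I$, the integrals $\int_Iv$ and $\int_I\theta$ lie in $[C^{-1},C]$, and $\int_I(|u|+|\ln v|+|\ln\theta|)\le C$.

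**Step 2: specific volume.** For $x\in I$, average $\sigma(x)-\sigma(y)=\partial_t\int_y^xu$ over $y\in I$. This gives $\sigma=b_t-R'(t)$, where

$$b=\int_I\Big(\ln v(y)+\int_y^xu\Big)dy,\qquad R(t)=\int_0^t\!\int_I\Pi .$$

We have $|b|\le C$, and $R'\ge c$ by Jensen's inequality. Solving $v_t=\sigma v+\theta$ yields

$$v(x,t)\asymp e^{-R(t)}+\int_0^te^{R(\tau)-R(t)}\theta(x,\tau)\,d\tau.\tag{2.4}$$

By Cauchy–Schwarz, $\operatorname{osc}_I\sqrt\theta\le C(\mathcal V\sup_Iv)^{1/2}$. So $\theta\le C+C\mathcal V\sup_Iv$ on $I$, and Gronwall's inequality in (2.4) gives $v\le C$.

Integrating (2.4) over $I$ gives $e^{-R(t)}+\int_0^te^{R(\tau)-R(t)}d\tau\ge c_1>0$. Choose $L$ so that $\{\mathcal V>L\}$ has measure at most $c_1/2$. At all other times $\operatorname{osc}_I\ln\theta\le CL^{1/2}$, so $\theta\ge c$. Thus (2.4) gives $v\ge c$.

Now $z$ is bounded by the solution of $y_t=D(y_x/v^2)_x$ with the same data. The fundamental solution of this equation is at most $Ct^{-1/2}$ (Nash [14]), which completes (2.2). Testing the $z$ equation with $z$ gives

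$$\int_t^{T_*}\|z_x\|_2^2\le C\|z(t)\|_2^2.\tag{2.5}$$

**Step 3: dissipation.** Let $\mathsf m=\|(\theta-\frac54)_+\|_\infty^2$ and $\Omega=\{E>2\}$. Step 1 gives

$$\int_{\theta>5/4}\theta\le C,\qquad \|u\|_\infty^4+\|u\|_6^6\le C\|u_x\|_2^2 .$$

On $\Omega$, either $\theta>3/2$, in which case $\theta^2\le36\mathsf m$, or $\beta u^2>1$. Hence

$$\int_\Omega(E^2+\theta^2u^2)\le C(\mathsf m+\|u_x\|_2^2).$$

Test (1.2) with $(E-2)_+$, using $f\le CE$ on $\Omega$:

$$\frac d{dt}\|(E-2)_+\|_2^2+c\int_\Omega E_x^2\le C\big(\|uu_x\|_2^2+\mathsf m+\|u_x\|_2^2\big).$$

Next test the momentum equation with $u^3$. The right side is $3\int(\Pi-1)u^2u_x$. The region $\theta\le3/2$ contributes at most $C\|u\|_\infty^2\|u_x\|_2$, and its complement at most $\epsilon\|uu_x\|_2^2+C_\epsilon\mathsf m$. Therefore

$$\frac d{dt}\|u\|_4^4+c\|uu_x\|_2^2\le C(\mathsf m+\|u_x\|_2^2).$$

Finally, test the temperature equation with $\psi=(1-2/\theta)_+$. Since $\psi'\le2/\theta^2$ and the primitive of $\psi$ is at most $(\theta-2)_+$, we get

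$$\iint\psi u_x^2\le C+C\iint\psi\theta^2\le C+C\int\mathsf m\,dt.$$

Together with the bound on $\mathcal V$, this gives $\int\|u_x\|_2^2\le C+C\int\mathsf m$. Also $\|\theta_x\|_2^2\le C(\mathcal V+\int_\Omega E_x^2+\|uu_x\|_2^2)$. Combining these estimates on $[0,T]$,

$$\sup_t\int\big((E-2)_+^2+u^4\big)+\int_0^T\|(u_x,\theta_x)\|_2^2\le C+C\int_0^T\mathsf m .$$

The last term is absorbed, because

$$\mathsf m\le\Big(\int_{\theta>5/4}|\theta_x|\Big)^2\le C\int\frac{\theta_x^2}\theta\le\epsilon\|\theta_x\|_2^2+C_\epsilon\mathcal V.$$

With $\|\vartheta\|_\infty^2\le\|\vartheta\|_2\|\theta_x\|_2$, this proves (2.1).

**Step 4: lower bound for $\theta$.** Since $\beta\sigma u_x+qf\ge-C\theta^2$, the comparison principle gives

$$\|1/\theta(t)\|_\infty\le\|1/\theta(t')\|_\infty+C(t-t')\qquad(t'\le t).$$

By (2.1), $\inf_x\theta\ge1/2$ outside a set of times of measure at most $C$. The bound follows. ∎

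## 3. Local smoothing

As in Hoff's work [15], we differentiate the fluxes and never differentiate $v$ in $x$.

**Lemma 2.** *Let $0<r\le1$, $x_0\in\mathbb R$ and $0\le t_0<T_*-r^2$. Let $(\bar v,\bar W)=(\bar v,\bar u,\bar\theta,\bar z)$ be a constant state with $C^{-1}\le\bar v\le C$ and $0\le\bar\theta,\bar z\le C$. Put $V=(v,W)-(\bar v,\bar W)$, $\bar\Pi=\bar\theta/\bar v$, and*

$$A^2=\frac1r\int e^{-|x-x_0|/r}\big(|V|^2+|u-\bar u|^4\big)(x,t_0)\,dx+(\phi(\bar\theta)\bar z)^2 .$$

*If $A\le C$, then at $x=x_0$, for $t_0+r^2/2\le t\le t_0+r^2$,*

$$|W-\bar W|+r\big(|\sigma+\bar\Pi|+|\theta_x|+|z_x|\big)\le CA .$$

*Proof.* By Galilean invariance, take $\bar u=0$. Write the old variables as $(x_0+rx,\,t_0+r^2t)$. In the new variables set

$$S=u_x/v-r(\Pi-\bar\Pi),\qquad h=\theta_x/v,\qquad \tilde h=z_x/v^2,\qquad \Xi=(S-r\bar\Pi)u_x .$$

The system becomes

$$v_t=ru_x,\qquad u_t=S_x,\qquad \theta_t=kh_x+\beta\Xi+r^2qf,\qquad z_t=D\tilde h_x-r^2f .$$

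By (2.1), $\int_0^1(\|v_t\|_2^2+r^2\|\theta\|_\infty^2)\,dt\le C$. Also $f\le A+C|V|$ and $|\Pi-\bar\Pi|\le C|V|$.

Test the equations for $v,u,E,z$ with $e^{-|x|}$ times $v-\bar v$, $L(u+u^3)$, $E-\bar\theta$, $z-\bar z$, respectively. Take $L$ large, so that the second identity absorbs the terms $u_x^2$ and $u^2u_x^2$ from the others. The sum is an inequality for a functional $\mathcal Y\asymp\int e^{-|x|}(|V|^2+u^4)$:

$$\mathcal Y'+c\int e^{-|x|}|W_x|^2\le C(1+r^2\|\theta\|_\infty^2)\mathcal Y+CA^2 .$$

Hence $\sup_{[0,1]}\mathcal Y+\int_0^1\!\int e^{-|x|}|W_x|^2\le CA^2$.

For $0\le i\le4$ let

$$\mathcal Q_i=(i-5,5-i)\times(i/8,1),\qquad \|y\|_{(i)}=\sup_{i/8<t<1}\|y\|_{L^2(i-5,5-i)}+\|y_x\|_{L^2(\mathcal Q_i)} .$$

This norm controls $L^4(\mathcal Q_i)$. Suppose that $(my)_t=(ay_x+F)_x+by+G$ on $\mathcal Q_i$, with $m,a\asymp1$ and $\|(m_t,b)\|_{L^2(\mathcal Q_i)}\le C$. Then

$$\|y\|_{(i+1)}\le C\|(y,F,G)\|_{L^2(\mathcal Q_i)}.\tag{3.1}$$

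To see this, test with $\chi^2y$ for a cutoff $\chi$, use

$$\int(|m_t|+|b|)\chi^2y^2\le\epsilon\|(\chi y)_x\|_2^2+C_\epsilon\|(m_t,b)\|_2^{4/3}\|\chi y\|_2^2,$$

and apply Gronwall's inequality. We use (3.1) four times.

1. The equation
$$(vS)_t=(S_x-rkh)_x-\beta v_tS+\gamma r^2\bar\Pi u_x-r^3qf$$
gives $\|S\|_{(1)}\le CA$. Since $u_x=vS+rv(\Pi-\bar\Pi)$, we get $\|u_x\|_{L^4(\mathcal Q_1)}\le C$ and $\|u_x\|_{L^\infty_tL^2_x(\mathcal Q_1)}\le CA$. Thus $\|\Xi\|_{L^2(\mathcal Q_1)}\le CA$.

2. The equations $(vh)_t=(kh_x+\beta\Xi+r^2qf)_x$ and $(v^2\tilde h)_t=(D\tilde h_x-r^2f)_x$ give $\|(h,\tilde h)\|_{(2)}\le CA$. Hence $\|(\theta_t,z_t)\|_{L^2(\mathcal Q_2)}\le CA$, and $|W-\bar W|\le CA$ on $\mathcal Q_2$.

3. Differentiating $S_t=(S_{xx}-r\theta_t-r\Xi)/v$ in $x$ gives $\|S_x\|_{(3)}\le CA$. So $|S|\le CA$ and $|u_x|\le C$ on $\mathcal Q_3$. Moreover, $\Xi_t=S_tu_x+(S-r\bar\Pi)S_{xx}$ is bounded by $CA$ in $L^2(\mathcal Q_3)$.

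4. Differentiate the equations for $\theta$ and $z$ in $t$, using
$$h_t=(\theta_{tx}-hv_t)/v,\qquad \tilde h_t=z_{tx}/v^2-2\tilde hv_t/v,\qquad |f_t|\le C|(\theta_t,z_t)| .$$
This gives $\|(\theta_t,z_t)\|_{(4)}\le CA$. The undifferentiated equations then bound $(h_x,\tilde h_x)$ by $CA$ in $L^\infty_tL^2_x(\mathcal Q_4)$. Hence $|h|+|\tilde h|\le CA$ on $\mathcal Q_4$. ∎

**Corollary 3.** *$T_*=\infty$ and $\|U\|_\infty\le C$. With $\mathsf a(t)=\sup_x\|U(t)\|_{L^2(x,x+1)}$,*

$$\|U\|_\infty+\sqrt t\,\|W_x\|_\infty\le C\delta\qquad(t\le1),\tag{3.2}$$

$$\|U\|_\infty+\|W_x\|_\infty\le C\delta e^{-t}+C\sup_{\tau\le t}e^{-(t-\tau)/2}\mathsf a(\tau)\qquad(t\ge1),\tag{3.3}$$

$$\|W_x(t)\|_2\le C\min(t,1)^{-1/2}\sup_{\tau\le t}\|U(\tau)\|_2.\tag{3.4}$$

*Proof.* Apply Lemma 2 with the state $(1,0,1,0)$, $r^2=\min(t,1)$ and $t_0=t-r^2$. For $t\le1$ we have $A\le C\delta$. For $t\ge1$, (2.1) gives $A\le C$. So $u$ is bounded, and then $A\le C\mathsf a(t-1)$. The remaining quantities $n$ and $u_x=n_t$ are estimated from

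$$n_t+n=v(\sigma+1)+\vartheta .$$

This proves (3.2) and (3.3). Squaring the estimate of Lemma 2 and integrating in $x_0$ gives (3.4). Finally,

$$(v_x/v-u)_t=\theta_x/v-\Pi v_x/v$$

bounds $\|v_x\|_2$ on bounded time intervals, in terms of its initial value. Hence $T_*=\infty$. ∎

## 4. Decay in $L^2$

Every admissible $\phi$ satisfies one of the following:

$$\text{(i) }\phi(1)>0,\qquad \text{(ii) }\phi\le C\vartheta^2,\qquad \text{(iii) }\phi\le C|\vartheta| .$$

Put $\lambda=1/4$ in cases (i) and (ii), and $\lambda=1/8$ in case (iii).

Let $J=(1-\partial_x^2)^{-1}$, $\zeta=\xi^2/(1+\xi^2)$, and

$$[y]^2=\langle y,(1-J)y\rangle=\frac1{2\pi}\int\zeta|\hat y|^2=\frac14\iint e^{-|x-x'|}|y(x)-y(x')|^2.\tag{4.1}$$

Define

$$\mathsf e=\|(n,u,\vartheta)\|_2,\qquad \mathsf d^2=[n]^2+\|u_x\|_2^2+\|\theta_x\|_2^2 .$$

**Lemma 4.** *There are a functional $\mathcal E\asymp\mathsf e^2$ and a function $\mu(t)\ge0$ with $\int_0^\infty\mu\le C$ such that*

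$$\mathcal E'+c\,\mathsf d^2\le\mu\,\big(\mathcal E+\delta^2\langle t\rangle^{-2\lambda}\big).\tag{4.2}$$

*Proof.* We use a compensating term of Kawashima type [5]:

$$\frac d{dt}\langle u,\partial_xJn\rangle=\langle u_x/v+1-\Pi,(1-J)n\rangle-[u]^2\ge c[n]^2-C\|(u_x,\theta_x)\|_2^2 .$$

The inequality follows from the double integral in (4.1), because $\partial_v\Pi\le-c$. For small $\epsilon$, put $\mathcal E=\mathcal E_0-\epsilon\langle u,\partial_xJn\rangle$. By (2.3),

$$\mathcal E'+c\,\mathsf d^2\le C\int f|\vartheta| .$$

In case (i), (2.1) shows that $\inf_x\phi(\theta)\ge\phi(1)/2$ outside a set of times of bounded measure. Hence $\|z\|_p\le C\delta e^{-ct}$ for all $p$. So $\int f|\vartheta|\le C\delta e^{-ct}\mathsf e$, which suffices.

In the other cases use Hölder's inequality, $\|\vartheta\|_6^6\le C\mathsf e^4\mathsf d^2$, and Young's inequality:

$$\text{(ii)}\quad\int f|\vartheta|\le C\|f\|_1^{3/4}(\|z\|_\infty\mathsf e^4\mathsf d^2)^{1/4}\le\epsilon\mathsf d^2+C_\epsilon\frac{\|f\|_1}\delta\big(\mathsf e^2+\delta^3\|z\|_\infty\big),$$

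$$\text{(iii)}\quad\int f|\vartheta|\le C\|f\|_1^{4/5}(\|z\|_\infty\mathsf e^4\mathsf d^2)^{1/5}\le\epsilon\mathsf d^2+C_\epsilon\frac{\|f\|_1}\delta\big(\mathsf e^2+\delta^2\|z\|_\infty^{1/2}\big).$$

Now apply (2.2). ∎

The entropy satisfies

$$s_t=k\Big(\frac{\theta_x}{v\theta}\Big)_x+g,\qquad g=\frac{k\theta_x^2}{v\theta^2}+\frac{\beta u_x^2}{v\theta}+\frac{qf}\theta .$$

Lemma 4 and Gronwall's inequality give

$$\sup_t\mathsf e+\|\mathsf d\|_{L^2(0,\infty)}+\int_0^\infty\|g\|_1\le C\delta.\tag{4.3}$$

**Proposition 5.** $\mathsf e(t)\le C\delta\langle t\rangle^{-\lambda}$.

*Proof.* **Step 1: scalar waves.** Since $\Pi=e^sv^{-\gamma}$, we can write

$$-(\Pi-1-s+\gamma n)=Q(Y)+Q_3(Y),$$

where $Q$ is a quadratic form and $|\nabla Q_3|\le C|Y|^2$ on a convex set containing the range of $Y$. Note that $c_jQ(r_j)=-\kappa_j$.

The linearised operator for $Y$ is $\partial_t+\mathbf A\partial_x-\mathbf B\partial_x^2$, with

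$$\mathbf A=\begin{pmatrix}0&-1&0\\-\gamma&0&1\\0&0&0\end{pmatrix},\qquad \mathbf B=\begin{pmatrix}0&0&0\\0&1&0\\-k\beta&0&k\end{pmatrix}.$$

Here $\mathbf Ar_j=c_jr_j$ and $\ell_j\mathbf Br_j=\alpha_j>0$. The $c_j$ are distinct. So for small $\xi$, the matrix $-i\xi\mathbf A-\xi^2\mathbf B$ has eigenvalues $-ic_j\xi-\alpha_j\xi^2+O(\xi^3)$ and projections $r_j\otimes\ell_j+O(\xi)$. Hence there is $\xi_0>0$ such that for $|\xi|\le\xi_0$,

$$\Big|e^{-t(i\xi\mathbf A+\xi^2\mathbf B)}-\sum_je^{-t(ic_j\xi+\alpha_j\xi^2)}r_j\otimes\ell_j\Big|\le C|\xi|e^{-c\xi^2t}.\tag{4.4}$$

Let $P$ be convolution with a real Schwartz function $\varrho$, where $\hat\varrho$ is supported in $|\xi|\le\xi_0/2$ and equals $1$ near $0$. Then $y=PY$ solves

$$y_t+\mathbf Ay_x-\mathbf By_{xx}=(0,H,Pg)+F_x,$$

where $H=\partial_x\big(Q(y)+PQ_3(Y)\big)$, $F_1=0$, and

$$F_2=PQ(Y)-Q(y)-P(nu_x/v),\qquad F_3=-kP\Big(\frac{n\theta_x}{v\theta}\Big)+k\beta\,\partial_xP(n-\ln v).$$

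We claim that

$$\|(H,F)\|_1\le C\mathsf e\mathsf d,\qquad \|(H,F)\|_2\le C\mathsf e^{1/2}\mathsf d^{3/2},\qquad \|\partial_xPQ_3(Y)\|_1\le C(\mathsf e^{3/2}\mathsf d^{3/2}+\mathsf d^2).\tag{4.5}$$

By (4.1), $[Y]\le C\mathsf d$. Therefore

$$\|Y(\cdot-h)-Y\|_2\le C(1+|h|)\mathsf d,\qquad \|y_x\|_2+\|Y-y\|_2\le C\mathsf d,\qquad \|y\|_\infty+\|Y-y\|_2\le C(\mathsf e\mathsf d)^{1/2}.$$

Use the identities

$$PQ(Y)-Q(y)=\int\varrho(h)\big[Q(Y(\cdot-h))-Q(y)\big]dh,\qquad \partial_xP\Psi(Y)=\int\varrho'(h)\big[\Psi(Y(\cdot-h))-\Psi(Y)\big]dh,$$

with $\Psi=Q_3$ or $\Psi=n-\ln v$. They bound each term of $H$ and $F$ by a rapidly weighted average of products of two factors. One factor is $|y|$ or a translate of $|Y|$. The other has $L^2$ norm at most $C(1+|h|)\mathsf d$.

This gives the first bound in (4.5), and the second one in the norm of $L^1+L^2$. That norm controls $L^2$, since the Fourier supports lie in $[-\xi_0,\xi_0]$. The third bound follows in the same way from $\|Y\|_4^2\le C(\mathsf e^{3/2}\mathsf d^{1/2}+\mathsf d)$.

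Let $L_j=\partial_t+c_j\partial_x-\alpha_j\partial_x^2$. Define $w=(w_{-1},w_0,w_1)$ and $\rho$ by

$$L_jw_j=c_jH+Pg,\qquad w_j(0)=\ell_j\cdot y(0),\qquad \rho=y-\sum_jw_jr_j .$$

All of these have Fourier support in $[-\xi_0,\xi_0]$. Duhamel's formula and (4.4) give

$$|\hat\rho(\xi,t)|\le C|\xi|\Big(\delta e^{-c\xi^2t}+\int_0^te^{-c\xi^2(t-\tau)}\big(\|g\|_1+|\hat H|+|\hat F|\big)d\tau\Big).\tag{4.6}$$

**Step 2: error terms.** Let $N(t)=\sup_{\tau\le t}\tau^{1/4}\mathsf e(\tau)$. Fix $0\le T'\le T<\infty$ and $\eta\le1$ with $\|\mathsf d\|_{L^2(T',T)}\le\eta$. Put

$$N_1=N(T'),\qquad N_2=N(T),\qquad \mathcal K=\delta+N_1^{1/3}N_2^{2/3}+\eta N_2 .$$

Time norms below are taken over $(0,T)$, and constants are independent of $T',T,\eta$. Call a function *negligible* if its norm in $L^1(\mathbb R\times(0,T))$ is at most $C\mathcal K$. Write $\equiv$ for equality up to a negligible function.

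By (4.5) and (4.6), for $l=0,1$,

$$\|\partial_x^l\rho(t)\|_2\le C\delta\langle t\rangle^{-\frac34-\frac l2}+C\int_0^t\langle t-\tau\rangle^{-\frac34-\frac l2}\big(\|g\|_1+\mathsf e\mathsf d\big)d\tau.\tag{4.7}$$

With (4.3) and Young's inequality, this yields

$$\sup_t\|(y,\rho,w)\|_{L^2\cap L^\infty}+\|(y_x,\rho_x,w_x)\|_{L^2_{t,x}}\le C\delta.\tag{4.8}$$

Minkowski's inequality gives, for any function $\psi$ of time,

$$\Big\|\int_0^t(t-\tau)^{-3/4}\tau^{-1/4}\psi(\tau)\,d\tau\Big\|_{L^2_t}\le\|\psi\|_{L^2_t}\int_0^1(1-a)^{-3/4}a^{-3/4}\,da .$$

Apply this in (4.7) with $\psi=N\mathsf d$, using $\mathsf e(\tau)\le N(\tau)\tau^{-1/4}$:

$$\|\rho\|_{L^2_{t,x}}\le C(\delta+N_1+\eta N_2)\le C\mathcal K .$$

Thus $|\rho|(|y_x|+|\rho_x|)$ is negligible.

Since $\mathsf e(\tau)\le\min(C,N(t)\tau^{-1/4})$ for $\tau\le t$, we have $\|\mathsf e\|_{L^6(0,t)}\le CN(t)^{2/3}$. Splitting at $T'$ and using Hölder's inequality,

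$$\|\mathsf e\|_{L^6}\,\|\mathsf e^{1/2}\mathsf d^{3/2}\|_{L^{6/5}}\le CN_2^{2/3}\big(N_1^{1/3}+\eta^{3/2}N_2^{1/3}\big)\le C\mathcal K.\tag{4.9}$$

In particular, $\int\mathsf e^{3/2}\mathsf d^{3/2}\le C\mathcal K$. So $|y|^2|y_x|$ and $\partial_xPQ_3(Y)$ are negligible.

By de Simon's maximal regularity theorem [16], the map

$$G\mapsto\partial_x^2\int_0^te^{c(t-\tau)\partial_x^2}G(\tau)\,d\tau$$

is bounded on $L^{6/5}_tL^2_x$. Apply it in (4.6) with $\hat G=|\hat H|+|\hat F|$. We obtain $\|\rho_x\|_2\le a_1+a_2$, where

$$\|a_1\|_{L^1}\le C\delta,\qquad \|a_2\|_{L^{6/5}}\le C\|\mathsf e^{1/2}\mathsf d^{3/2}\|_{L^{6/5}} .$$

By (4.9), $|y||\rho_x|$ is negligible. Also, $L_0w_0=Pg$ gives $\|w_{0,xx}\|_{L^1_tL^2_x}\le C\delta$.

These estimates and (4.8) show that the following are negligible:

$$Pg,\qquad |w_x|^2,\qquad |w||w_{0,xx}|,\qquad |w|^2|w_x|,\qquad H-\partial_xQ\Big(\sum_jw_jr_j\Big),\qquad |w||H|.\tag{4.10}$$

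**Step 3: the $L^1$ estimate.** Fix $i=\pm1$, and let $j,l\in\{-i,0\}$. Use the identities

$$L_i(w_jw_l)=w_lL_iw_j+w_jL_iw_l-2\alpha_iw_{j,x}w_{l,x},\qquad L_i=L_j+(c_i-c_j)\partial_x-(\alpha_i-\alpha_j)\partial_x^2 .$$

Since $\alpha_i=\alpha_{-i}$, (4.10) gives

$$L_i(w_{-i}^2)\equiv2c_i(w_{-i}^2)_x,\qquad L_i(w_0^2)\equiv c_i(w_0^2)_x,\qquad L_i(w_{-i}w_0)\equiv2c_i(w_{-i}w_0)_x-c_iw_{-i}w_{0,x}.$$

Write $Q(\sum w_jr_j)=w_i\,l_i(w)+q_1w_{-i}^2+q_2w_0^2+q_3w_{-i}w_0$, with $l_i$ linear. Define

$$\omega_i=w_i-\tfrac12q_1w_{-i}^2-q_2w_0^2-\tfrac12q_3w_{-i}w_0,\qquad b_i=c_il_i(w).$$

Replacing $w_{\pm i}$ by $\omega_{\pm i}$ in the quadratic terms costs $O(|w|^2|w_x|)$. Therefore

$$G_i:=L_i\omega_i-(b_i\omega_i)_x\equiv\tfrac12c_iq_3\,\omega_{-i}w_{0,x}.\tag{4.11}$$

Let $\Lambda=\sum_{i=\pm1}\big(\|\omega_i(0)\|_1+\|G_i\|_{L^1_{t,x}}\big)$, which is finite. For bounded smooth $\psi\ge0$ with bounded derivatives, Kato's inequality gives

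$$\frac d{dt}\int\psi|\omega_i|\le\int\big(\psi_t+(c_i-b_i)\psi_x+\alpha_i\psi_{xx}\big)|\omega_i|+\int\psi|G_i|.\tag{4.12}$$

Taking $\psi=1$ yields $\|\omega_i(t)\|_1\le\Lambda$.

To estimate the right side of (4.11), we use that sound waves cross the entropy wave at nonzero speed. Let $R\ge\max(1,4\alpha_1)$ and $\chi=(R^2+(x-x_0)^2)^{-1}$. Choose $\psi=\psi(x)$ with $\psi_x=-\operatorname{sgn}(c_i)\chi$ and $0\le\psi\le\pi/R$. We have

$$|c_i|>1,\qquad |\chi_x|\le\chi/R,\qquad |b_i\omega_i|\le\tfrac14|\omega_i|+C|w|^6,\qquad \iint|w|^6\le C\delta,$$

the last by (4.8). So (4.12) gives, uniformly in $x_0$,

$$\iint\chi|\omega_i|\le C(\Lambda/R+\delta).$$

Now $w_0$ is a superposition of kernels $K_{\alpha_0}(x-x_0,t-t_0)$ of total weight at most $C$. For $t-t_0\le R^2$, use $\|\partial_xK_{\alpha_0}\|_2\le C(t-t_0)^{-3/4}$ and $\|\omega_i\|_2\le C\delta$. For $t-t_0>R^2$, use $|\partial_xK_{\alpha_0}|\le C\chi$. This gives

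$$\iint|\omega_i||w_{0,x}|\le C\delta R^{1/2}+C\Lambda/R .$$

By (4.11), $\Lambda\le C\mathcal K+C\delta R^{1/2}+C\Lambda/R$. Fixing $R$ large, we conclude that

$$\Lambda+\sup_{t\le T}\|w(t)\|_1\le C\mathcal K.\tag{4.13}$$

**Step 4: closing the estimate.** We use Schonbek's Fourier splitting [17]. By (4.6) and (4.3), $|\hat\rho|\le C\delta|\xi|\langle t\rangle^{1/2}$. Fix a large $L$. Once $t$ is so large that $\hat\varrho=1$ on $|\xi|\le L\langle t\rangle^{-1/2}$, (4.13) gives $|\hat Y|\le C_L\mathcal K$ on that set. Since $[Y]\le C\mathsf d$ and $\|Y\|_2^2\asymp\mathcal E$, the dissipation in (4.2) satisfies

$$c\,\mathsf d^2\ge\mathcal E/\langle t\rangle-C\mathcal K^2\langle t\rangle^{-3/2}\qquad(t\le T).$$

For bounded $t$ this holds trivially, since $\mathcal E\le C\delta^2$. Inserting it in (4.2),

$$(\langle t\rangle\mathcal E)'\le\mu\big(\langle t\rangle\mathcal E+\delta^2\langle t\rangle^{1-2\lambda}\big)+C\mathcal K^2\langle t\rangle^{-1/2}.$$

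Gronwall's inequality now gives

$$N_2\le C\delta\langle T\rangle^{\frac14-\lambda}+CN_1^{1/3}N_2^{2/3}+C\eta N_2 .$$

Fix $\eta$ small. By Young's inequality,

$$N(T)\le C\big(\delta\langle T\rangle^{\frac14-\lambda}+N(T')\big).$$

By (4.3), any interval $[0,T]$ splits into at most $1+C\eta^{-2}$ intervals on which $\|\mathsf d\|_{L^2}\le\eta$. Iterating from $N(0)=0$ proves the proposition. ∎

Together with (2.2) and Corollary 3, this proves (a) for smooth solutions.

## 5. Uniform decay and gradients

Assume (H), and put $\mathsf d_1^2=\mathsf d^2+\|z_x\|_2^2$. By Proposition 5, (4.2), (2.2) and (2.5),

$$\|U(t)\|_2^2+\int_t^\infty\mathsf d_1^2\le C\delta^2\langle t\rangle^{-1/2}.\tag{5.1}$$

Write the system as $n_t=u_x$ and

$$\big(u_t+(\vartheta-n)_x-u_{xx},\ \ \vartheta_t+\beta u_x-k\vartheta_{xx},\ \ z_t-Dz_{xx}\big)=\mathcal N_x+\mathcal S,$$

where

$$\mathcal N=\Big(-\frac nv(u_x-\vartheta+n),\ -\frac{kn}v\theta_x,\ D(v^{-2}-1)z_x\Big),\qquad \mathcal S=\big(0,\ \beta(\sigma+1)u_x+qf,\ -f\big).$$

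For small $\epsilon$ let

$$\mathcal H=|\hat n|^2+|\hat u|^2+\beta^{-1}|\hat\vartheta|^2+|\hat z|^2-\frac{\epsilon}{1+\xi^2}\operatorname{Re}\big(i\xi\hat n\,\overline{\hat u}\big)\asymp|\hat U|^2 .$$

The computation of Lemma 4, performed at each frequency, gives

$$\mathcal H_t+c\zeta\mathcal H+c\xi^2|(\hat u,\hat\vartheta,\hat z)|^2\le C\big(|\hat{\mathcal N}|^2+\zeta^{-1}|\hat{\mathcal S}|^2\big).\tag{5.2}$$

Fix $T$ and put

$$B=\sup_{1\le t\le T}\sqrt t\,(\|U\|_\infty+\|u_x\|_\infty),\qquad \Gamma^2=[\mathcal N]^2+\|\mathcal S\|_2^2 .$$

In case (ii), $\|f\|_2\le C\|z\|_\infty\|\vartheta\|_\infty\|\vartheta\|_2$. In case (i), $f$ decays exponentially. Using (4.1) for the product $n(\vartheta-n)/v$, we find

$$\Gamma^2\le C(1+B^2)\big(t^{-1}\mathsf d_1^2+\delta^2t^{-5/2}\big)\qquad(1\le t\le T).\tag{5.3}$$

For $4\le t\le T$, (5.1) provides $t'\in[t/4,t/2]$ with $[U(t')]^2\le C\delta^2t^{-3/2}$. Multiply (5.2) by $\zeta$ and integrate from $t'$ to $t$:

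$$[U(t)]^2+\int_{t/2}^t[W_x]^2\le C\delta^2(1+B^2)t^{-3/2}.\tag{5.4}$$

Split $U=U^\flat+U^\sharp$ at frequency $|\xi|=1$. Then

$$\mathsf a\le\|U^\flat\|_\infty+\|U^\sharp\|_2\le C(\|U\|_2[U])^{1/2}\le C\delta(1+B)^{1/2}\langle t\rangle^{-1/2}.$$

By (3.3), $B\le C\delta(1+B)^{1/2}$. Hence $B\le C\delta$ uniformly in $T$. Interpolation with (5.1) gives the estimates for $U$ in (b).

We turn to the gradients. Since $\mathsf d_1^2=[U]^2+[W_x]^2$, (5.3) and (5.4) give

$$\int_t^{t+1}\Gamma^2\le C\delta^2t^{-5/2}\qquad(t\ge4).$$

For $t\ge8$, solve (5.2) from time $t/2$ and multiply by $\zeta^{7/4}$:

$$\int\zeta^{7/4}|\hat U(t)|^2\le Ct^{-7/4}\|U(t/2)\|_2^2+C\int_{t/2}^t\langle t-\tau\rangle^{-3/4}\Gamma^2\,d\tau\le C\delta^2t^{-9/4}.$$

Split $\int_{|\xi|\le1}|\xi||\hat U|$ at $|\xi|=t^{-1/2}$ and apply Cauchy–Schwarz. This gives

$$\|U^\flat_x\|_\infty+\|U^\sharp\|_2\le C\delta/t.\tag{5.5}$$

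Apply Lemma 2 with $r=1$, $t_0=t$ and the constant state $(1,0,1,0)+JU(x_0,t)$. This state is the mean for the weight $\frac12e^{-|x-x_0|}$, so it minimises the weighted quadratic deviation. Compare it with $U(x_0)$ for the $L^2$ norm in $x_0$, and with $U^\flat(x_0)$ for the supremum. By (H), $\|\phi(\bar\theta)\bar z\|_p\le C\delta t^{-\frac32+\frac1{2p}}$. Hence (5.4) and (5.5) give

$$\|A\|_2\le C\delta t^{-3/4},\qquad \|A\|_\infty\le C\delta t^{-1}.$$

This proves (b) for $\theta_x$ and $z_x$ at times $t\ge9$.

At $x_0$, on the time interval $[t+\frac12,t+1]$, Lemma 2 also gives

$$u_x=v_t=\sigma v+\theta=-\bar\Pi(v-\bar v)+O(A),\qquad \bar\Pi\ge c.\tag{5.6}$$

Solving this equation yields

$$\|u_x(t+1)\|_p\le e^{-c/2}\|u_x(t+\tfrac12)\|_p+C\|A\|_p .$$

Iteration gives the bound for $u_x$. The range $1\le t\le9$ is covered by Corollary 3. This proves (b) for smooth solutions.

Finally, $|\partial_{x_0}\bar v|\le CA$, so (5.6) also implies

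$$\|U(\cdot+h,t)-U(\cdot,t)\|_\infty\le C(1+|h|)/t\qquad(t\ge1).\tag{5.7}$$

## 6. Rough data

**Existence.** Cut off and mollify $U_0$. This preserves the hypotheses on the data.

Let $L$ be the Lipschitz constant of $\phi$, and extend $\phi$ by $\phi(0)$ to negative arguments. Let $\phi_\epsilon$ be the mollification of $(\phi-L\epsilon)_+$ at scale $\epsilon$. Then $0\le\phi_\epsilon\le\phi$, $\operatorname{Lip}\phi_\epsilon\le L$, and $\phi_\epsilon\to\phi$ uniformly. So the relevant case (i), (ii) or (iii) holds uniformly for small $\epsilon$, and so do all the preceding estimates.

The functions $(u,E-1,z)$ are bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. By the Aubin–Lions lemma, a subsequence converges in $L^2_{\rm loc}$.

The function $\Sigma=\int_0^t\sigma\,d\tau$ satisfies $\Sigma_x=u-u_0$ and $|\Sigma_t|\le C(1+t^{-1/2})$. So a further subsequence converges locally uniformly. The formula

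$$v=e^\Sigma\Big(v_0+\int_0^te^{-\Sigma}\theta\,d\tau\Big)\tag{6.1}$$

then gives strong convergence of $v$ in $L^2_{\rm loc}$.

With the temperature equation in the form (1.2), all fluxes are affine in $W_x$, which converges weakly. Thus the limit solves the system. It belongs to $C([0,T];L^2)$ by the same bounds and $v_t=u_x$. The approximations converge weakly in $L^2$ at each time, so (a), (b), (5.7) and $[U]\le Ct^{-3/4}$ pass to the limit.

**Uniqueness.** Mark differences of two weak solutions with the same data by tildes. Work on a bounded time interval, and put

$$Z(t)=\sup_{\tau\le t}\|(\tilde u,\tilde E,\tilde z)\|_2^2+\int_0^t\|\tilde u_x\|_2^2 .$$

Let $G=1+|W^{(1)}_x|+|W^{(2)}_x|$, so that $G\le Ct^{-1/2}$. Since $\|\tilde v\|_2^2\le tZ$, we have $\|G\tilde v\|_2^2\le CZ$. The energy estimate for $\tilde u$ gives

$$\|\tilde u(t)\|_2^2+\int_0^t\|\tilde u_x\|_2^2\le C\int_0^tZ\le CtZ(t).$$

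Hence also $\|G\tilde u\|_2^2\le CZ$. The energy estimates for (1.2) and for $z$ give

$$\|(\tilde E,\tilde z)(t)\|_2^2\le C\int_0^t\big(\|G\tilde v\|_2^2+\|G\tilde u\|_2^2+\|\tilde u_x\|_2^2+Z\big)\le C\int_0^tZ .$$

By Gronwall's inequality, $Z=0$, and then $\tilde v=0$.

## 7. The asymptotic profile

Consider the weak solution under (H). Since $\vartheta\in L^2_tH^1_x$ and $\theta_t\in L^2_tH^{-1}_x$ locally in $t>0$, the chain rule gives (2.3) and the equation for $s$. Steps 1–3 of Proposition 5 therefore apply, now with $\mathcal K\le C$ for all $T$.

Put $\omega_0=w_0$, $b_0=0$ and $G_0=Pg$. For all three values of $j$,

$$\sup_t\|\omega_j\|_1\le C,\qquad G_j\in L^1(\mathbb R\times(0,\infty)).$$

For $t\ge1$ we have $\|g\|_1+\mathsf e\mathsf d\le C/t$. So (4.6) gives, for $t\ge2$,

$$\int\frac{|\hat\rho|}{|\xi|}\,d\xi\le Ct^{-1/2}\ln t,\qquad \|\rho\|_\infty+\|\rho\|_2\le Ct^{-3/4}\ln t.\tag{7.1}$$

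In particular, $\|w\|_\infty+\|b_j\|_\infty\le C\langle t\rangle^{-1/2}$.

**Masses.** By (2.3), $\int_0^\infty\!\int g=\mathcal E_0(0)+qm_b$. Since $\int H=0$ and $\|w\|_2\to0$,

$$\lim_{t\to\infty}\int\omega_j=\ell_j\cdot\int Y(0)+\mathcal E_0(0)+qm_b=m_j .$$

**Separation.** Let $\psi_0$ be smooth, with $0\le\psi_0\le1$, vanishing near $0$ and equal to $1$ outside $[-1,1]$. Use (4.12) with $\psi=\psi_0((x-c_jt)/R)$:

$$\int_{|x-c_jt|>R}|\omega_j|\le\epsilon(R)+C\big(\sqrt t/R+t/R^2\big).$$

Here $\epsilon(R)\to0$ as $R\to\infty$, by dominated convergence. Taking $R=t^{3/4}$ shows that $\|\omega_i\omega_j\|_1=o(t^{-1/2})$ for $i\ne j$. Since $c_iQ(r_i)=-\kappa_i$, it follows that

$$\|b_i\omega_i+\kappa_i\omega_i^2\|_1=o(t^{-1/2}).$$

**Hopf–Cole transformation.** For $i=\pm1$, the function $\Omega_i=\int_{-\infty}^{x+c_it}\omega_i$ is bounded. By (4.11), $\Psi=e^{-\kappa_i\Omega_i/\alpha_i}$ solves

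$$\Psi_t-\alpha_i\Psi_{xx}=R_1+R_2,\qquad \|R_1\|_1=o(t^{-1/2}),\qquad \|R_2\|_\infty\le C\|G_i\|_1 .$$

In Duhamel's formula started at time $T$, the sources contribute at most

$$C\int_T^t\big((t-\tau)^{-1/2}\|R_1\|_1+\|G_i\|_1\big)d\tau .$$

This tends to $0$ as $T\to\infty$, uniformly in $t\ge T$.

The limits of $\Psi(\cdot,T)$ at $-\infty$ and $+\infty$ are $1$ and $e^{-\kappa_im_i/\alpha_i}+o(1)$. The heat flow of a bounded function with limits at $\pm\infty$ approaches that of the corresponding step function uniformly. Letting $t\to\infty$ and then $T\to\infty$, we obtain

$$\sup_x\Big|\int_{-\infty}^x(w_i-\Theta_i)\Big|\to0.\tag{7.2}$$

The same argument, without the transformation, gives (7.2) for $w_0-\Theta_0$. It also applies to $z-m_zK_D$, because $\|(v^{-2}-1)z_x\|_1\le C/t$ and $f\in L^1_{t,x}$.

**Conclusion.** Put $\Delta=y-\sum_j\Theta_jr_j$. By (7.1) and (7.2), the integrals of $\Delta$ over intervals tend to $0$ uniformly. By (5.7), $\|\Delta_x\|_\infty\le C/t$. Averaging over intervals of length $\epsilon\sqrt t$, with $\epsilon$ arbitrary, gives $\|\Delta\|_\infty=o(t^{-1/2})$.

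Since $\|\Delta-\rho\|_1\le C$, we also have

$$\|\Delta\|_2^2\le C\|\Delta\|_\infty+\|\Delta\|_2\|\rho\|_2=o(t^{-1/2}).$$

The same reasoning applies to $z-m_zK_D$. Finally, $\|Y-y\|_\infty\le C/t$ and $\|Y-y\|_2\le Ct^{-3/4}$. Interpolation proves the limit in (c). The waves $\Theta_j$ are self-similar and travel at different speeds, so the rates are exact unless all the masses vanish. This completes the proof of the theorem. ∎
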